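\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\let\d=\partial
\let\eps=\varepsilon
\renewcommand{\div}{{\rm div\,}}
\newcommand{\curl}{{\rm curl\,}}
\renewcommand{\Re}{{\rm Re\,}}
\renewcommand{\Im}{{\rm Im\,}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\with}{\quad\hbox{with}\quad}
\newcommand{\andf}{\quad\hbox{and}\quad}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmq}{Remark}[section]
\numberwithin{equation}{section}

\title[Brinkman's law for compressible flows]{Brinkman's law for the two-dimensional compressible Navier-Stokes equations in critically perforated domains}
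\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the homogenization, at fixed Mach number, of the isentropic compressible Navier-Stokes equations in a planar domain with many obstacles of critical size. For $\gamma>2,$ we prove that finite energy weak solutions converge to a solution of the compressible equations with a Brinkman friction term. The friction coefficient differs from the incompressible one and involves the bulk viscosity. The reason is that the flow near each obstacle is in a high viscosity regime, where the pressure has no time to build up. For stationary flows, the result holds for all $\gamma>1.$
\end{abstract}
\maketitle

We are concerned with the equations
$$\left\{\begin{aligned}&\d_t\rho+\div(\rho u)=0,\\
&\d_t(\rho u)+\div(\rho u\otimes u)+\cA u+\nabla P=\rho h\end{aligned}\right.\leqno(CNS)$$
for the density $\rho\geq0$ and the velocity $u$ of a viscous gas. The gas fills a domain $\Omega_\eps\subset\R^2$ perforated by small obstacles, and $u=0$ on $\d\Omega_\eps.$ The pressure is $P=\rho^\gamma,$ the force $h$ is bounded, and
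$$\cA:=-\mu\Delta-(\nu-\mu)\nabla\div,$$
where $\mu>0$ is the shear viscosity and $\nu>0$ the total viscosity. We look for the limit system when the distance $\eps$ between the obstacles goes to zero.
\smallbreak
For incompressible fluids the answer is due to Allaire \cite{Al}, after the work of Cioranescu and Murat \cite{CM} on the Laplace equation. There is a critical size for the obstacles, which is $\eps^3$ in dimension three and $\exp(-C/\eps^2)$ in dimension two. Smaller obstacles are invisible, larger ones lead to Darcy's law, and critical ones create the friction term proposed by Brinkman.

For compressible fluids, the two extreme regimes have been much studied. Masmoudi \cite{Ma} derived Darcy's law for obstacles of size $\eps.$ Subcritical obstacles were shown to be invisible, under various restrictions, by Feireisl and Lu \cite{FL}, Diening, Feireisl and Lu \cite{DFL} and Lu and Schwarzacher \cite{LS} in dimension three. The planar case was treated by Ne\v casov\'a and Pan \cite{NP} for stationary flows, and by Ne\v casov\'a and Oschmann \cite{NO} for the evolution problem. At the critical size, the closest work that we know of is by Bella and Oschmann \cite{BO}. There the Mach number goes to zero with $\eps,$ so that the limit is the \emph{incompressible} Brinkman system. To our knowledge, the critical case at fixed Mach number has remained open in every dimension, even for stationary flows.
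\smallbreak
The present paper settles the planar case. Our starting point is the description of the high viscosity limit of $(CNS)$ given by Danchin \cite{D} (see also Yu \cite{Yu}): inertia disappears, and the density obeys a slow ordinary differential equation along the trajectories. Our viscosities are fixed, but we shall see that this is the regime that prevails near the obstacles.

\section{Results}

Let $\Omega\subset\R^2$ be a smooth bounded domain and let $K\geq1.$ For each $\eps$ in a sequence tending to $0,$ we are given a size $a=a_\eps$ and points $x_i$ such that the discs $B(x_i,\eps)$ are disjoint and contained in $\Omega.$ The obstacles are the star-shaped sets
$$\cO_i:=\bigl\{x_i+r(\cos\theta,\sin\theta):0\leq r\leq a\cR_i(\theta)\bigr\}\with 1\leq\cR_i\leq K,\quad|\cR_i'|\leq K,$$
whose shape may depend on $i$ and $\eps.$ We set $\Omega_\eps:=\Omega\setminus\bigcup_i\cO_i$ and $N:=\log(1/a),$ and assume that
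\begin{equation}\label{eq:H}
N\eps^2\geq K^{-1}\andf n_\eps:=\frac1{\pi\eps^2N}\sum_i1_{B(x_i,\eps)}\rightharpoonup n\quad\hbox{weakly $*$ in }L^\infty(\Omega).
\end{equation}
The first condition says that the obstacles are at most of critical size. It implies the second one along a subsequence.

Functions on $\Omega_\eps$ are extended by zero. We denote
$$\cD(u,\phi):=\int\bigl(\nu\,\div u\,\div\phi+\mu\,\curl u\,\curl\phi\bigr)\andf E:=\int\Bigl(\frac{\rho|u|^2}2+\frac{P}{\gamma-1}\Bigr)\cdotp$$
A \emph{finite energy weak solution} on $(0,T)\times\Omega_\eps$ is a pair with $\rho\in\cC_w([0,T];L^\gamma),$ $u\in L^2(0,T;H^1_0(\Omega_\eps))$ and $\rho u\in\cC_w([0,T];L^{\frac{2\gamma}{\gamma+1}})$ which takes the initial data, satisfies the mass equation in the distributions on $(0,T)\times\R^2$ and the momentum equation in the distributions on $(0,T)\times\Omega_\eps,$ and fulfills
\begin{equation}\label{eq:energy}
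E(t)+\int_0^t\cD(u,u)\leq E(0)+\int_0^t\!\!\int\rho h\cdot u\quad\hbox{for almost all }t.
\end{equation}
For the existence of such solutions we refer to Lions \cite{PLL} and Feireisl \cite{F}.
\medbreak
Let us explain which limit is to be expected. The change of variables $(t,x)\mapsto(t/r,(x-x_i)/r)$ multiplies both viscosities by $1/r.$ At a small distance $r$ from an obstacle, we are thus in the situation of \cite{D}. The effective velocity $w:=u-\nu^{-1}\nabla\Delta^{-1}P$ almost satisfies $\cA w=0,$ and
\begin{equation}\label{eq:ode}
(\d_t+u\cdot\nabla)\log\rho=-\nu^{-1}P-\div w.
\end{equation}
The velocity grows like $N^{-1}\log(r/a),$ so the viscous stress is of order $1/(Nr).$ The gas crosses the region at distance $r$ in a time of order $r.$ By \eqref{eq:ode}, $\log\rho$ only changes by $O(1/N)$ during that time, and the pressure stays much smaller than the viscous stress. The local flow should therefore solve the Lam\'e system $\cA u=0$ rather than the Stokes system. In a stream with velocity $U,$ the corresponding drag is $\kappa U/N$ with
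\begin{equation}\label{eq:kappa}
\kappa:=\frac{4\pi\mu\nu}{\mu+\nu}\cdotp
\end{equation}
This reasoning presupposes that the gas does cross. It might instead stall near the obstacles and get compressed there. Our main result shows that this has no effect on the limit.

\begin{thm}\label{thm:main}
Let $\gamma>2$ and assume \eqref{eq:H}. Let $(\rho_\eps,u_\eps)$ be any finite energy weak solutions of $(CNS)$ on $(0,T)\times\Omega_\eps$ whose data satisfy
$$\rho_{0,\eps}\to\rho_0\ \hbox{ in }L^\gamma(\Omega)\andf\sqrt{\rho_{0,\eps}}\,u_{0,\eps}\to\sqrt{\rho_0}\,u_0\ \hbox{ in }L^2(\Omega).$$
Then, up to a subsequence, $\rho_\eps\to\rho$ in $L^p((0,T)\times\Omega)$ for all $p<\gamma,$ and $u_\eps\rightharpoonup u$ in $L^2(0,T;H^1_0(\Omega)).$ The limit is a weak solution on $(0,T)\times\Omega$ of
\begin{equation}\label{eq:B}
\left\{\begin{aligned}&\d_t\rho+\div(\rho u)=0,\\
&\d_t(\rho u)+\div(\rho u\otimes u)+\cA u+\kappa\,n\,u+\nabla\rho^\gamma=\rho h\end{aligned}\right.
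\end{equation}
with data $(\rho_0,\rho_0u_0),$ where $\kappa$ is given by \eqref{eq:kappa}. It satisfies \eqref{eq:energy} with $\cD(u,u)$ replaced by $\cD(u,u)+\kappa\int n|u|^2.$
\end{thm}

\begin{rmq}
For a square lattice of step $2\eps$ and $a=\exp(-C_0/\eps^2),$ we have $n=1/(4C_0).$ If $N\eps^2\to\infty$ then $n=0,$ so the whole subcritical range is covered as well.
\end{rmq}
\begin{rmq}
The incompressible coefficient of \cite{Al} is $4\pi\mu,$ which is the limit of $\kappa$ as $\nu\to\infty.$ For $\nu=4\mu/3,$ the friction in \eqref{eq:B} is only $4/7$ of that value. Multiplying the pressure by a constant, however large, does not change $\kappa.$ Hence the friction depends on the order in which the homogenization and low Mach number limits are taken.
\end{rmq}
\begin{rmq}
Stationary flows are treated for all $\gamma>1$ in Section \ref{s:steady}. We have no result on the evolution problem for $\gamma\leq2.$ The three-dimensional critical case also remains open: the proof uses that, in the plane, the drag builds up over a large number of dyadic scales.
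\end{rmq}
\begin{rmq}
The role of the effective flux $\nu\,\div w$ was discovered by Hoff \cite{Ho}, Serre \cite{Se} and Lions \cite{PLL}. The test functions $\nabla\Delta^{-1}b(\rho)$ and the compactness argument of Subsection \ref{ss:limit} are those of \cite{PLL,F}. The use of correctors comes from \cite{CM,Al}. The main new ingredient is Proposition \ref{p:pressure}.
\end{rmq}

\subsection*{Notation}
We identify $\R^2$ with $\mathbb C,$ so that $\Re(e/x)=e\cdot x/|x|^2$ and $(\d_1-i\d_2)\phi=\div\phi+i\,\curl\phi.$ We write $L^rL^p$ for $L^r(0,T;L^p).$ The disc $B(0,r)$ is denoted by $B_r,$ and $\chi_r:=\chi(\cdot/r),$ where $\chi\in\cC_c^\infty(B_2;[0,1])$ is equal to $1$ on $B_1.$

Local formulas are written for one obstacle, centered at the origin. For a quantity $f=f_i(t)$ attached to each obstacle, we set
$$\la f\ra:=\sum_i\int_0^Tf_i(t)\,dt\andf\|f\|^2:=\la|f|^2\ra.$$
If $f$ also depends on $x,$ then $\|f\|^2:=\la\int_{B_\eps}|f|^2\ra.$ The constants $C$ do not depend on $\eps,$ nor on the parameters $\sigma_0,\sigma,\eta$ introduced below. The symbols $o(1)$ and $O(a^\theta)$ refer to $\eps\to0$ with those parameters fixed, and $\eps$ is always taken small enough.

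\section{The proof of the main result}

We first show that inertia is negligible near the obstacles, and construct two correctors. With these, the drag on an obstacle equals the Lam\'e drag plus a moment of the pressure. The core of the proof is to show that this moment is negligible. We divide the scales between $a$ and $1$ into bands. An identity for the effective flux, combined with the mass equation in a frame that follows the gas, bounds the pressure in each band by the pressure at the smaller scales. The resulting differential inequality forces the moment to vanish. It then remains to identify the friction and to pass to the limit. We omit the index $\eps$ on the solution until that last step.

\subsection{Uniform bounds}

From \eqref{eq:energy} and the Gronwall lemma we get, with $q:=\gamma,$
\begin{equation}\label{eq:bounds}
\|\rho\|_{L^\infty L^q}+\|P\|_{L^\infty L^1}+\|\sqrt\rho\,u\|_{L^\infty L^2}+\|u\|_{L^2H^1_0}\leq C.
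\end{equation}
We put $\alpha:=\frac12-\frac1q>0.$ By \eqref{eq:H}, there are at most $CN$ obstacles. Since $\rho$ and $\nabla u$ are in $L^2L^2,$ the theory of DiPerna and Lions \cite{DL} gives
\begin{equation}\label{eq:ren}
\d_tb(\rho)+\div(b(\rho)u)=\bigl(b(\rho)-\rho b'(\rho)\bigr)\div u\quad\hbox{on }(0,T)\times\R^2
\end{equation}
for all Lipschitz and piecewise $\cC^1$ functions $b,$ where $b'$ is the right derivative.

The momentum equation reads $\cS(\phi)=\cI(\phi),$ where
$$\begin{aligned}\cS(\phi)&:=\int_0^T\Bigl(\cD(u,\phi)-\int P\,\div\phi\Bigr)dt,\\
\cI(\phi)&:=\int_0^T\!\!\int\bigl(\rho u\cdot\d_t\phi+\rho u\otimes u:\nabla\phi+\rho h\cdot\phi\bigr)-\Bigl[\int\rho u\cdot\phi\Bigr]_0^T.\end{aligned}$$
By mollification, it holds for all $\phi$ with compact support in $[0,T]\times\Omega_\eps$ and bounded divergence, such that
$$\|\phi\|_*:=\|\nabla\phi\|_{L^\infty L^2}+\|\d_t\phi\|_{L^2L^2}<\infty.$$
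By a cut-off near the boundary, it also holds for time independent Lipschitz fields that vanish on $\d\Omega_\eps.$

\begin{lem}\label{l:inertia}
If $\phi$ is supported in $[0,T]\times B_r$ with $r\leq\eps,$ then $|\cI(\phi)|\leq Cr^\alpha\|\phi\|_*.$
\end{lem}
\begin{proof}
As $u$ is bounded in $L^2L^p$ for all finite $p,$ the H\"older inequality gives
$$\|\rho u\|_{L^2L^2(B_r)}+\|\rho|u|^2\|_{L^1L^2(B_r)}\leq Cr^\alpha.$$
For the remaining terms, we use that $\rho u$ and $\rho h$ are bounded in $L^\infty L^{\frac{2q}{q+1}},$ and that $\|\phi\|_{L^{2q/(q-1)}}\leq Cr^{1-1/q}\|\nabla\phi\|_{L^2}.$
\end{proof}

\begin{lem}\label{l:rough}
For $Ka\leq r\leq\eps^2,$ we have $\int_0^T\!\int_{B_r}P\leq Cr.$
\end{lem}
\begin{proof}
The Lipschitz field
$$\phi:=\chi_{\eps/2}\,\frac{x}{r|x|^2}\bigl(\min(|x|,r)^2-a^2\cR(\theta)^2\bigr)_+$$
vanishes on the obstacle, and $|\nabla\phi|\leq C\min(1/r,r/|x|^2).$ Hence $\|\phi\|_*\leq C.$ Moreover $\div\phi=\frac2r1_{B_r\setminus\cO}+O(r/\eps^2).$ The result follows from $\cS(\phi)=\cI(\phi),$ Lemma \ref{l:inertia} and \eqref{eq:bounds}.
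\end{proof}

Let $U(r)=U(t,r)$ be the mean value of $u$ on the circle $|x|=r.$ Note that $U(a)=0.$ Let $a\leq r<r'\leq\eps$ and $A:=\{r<|x|<r'\}.$ Writing $\d_1-i\d_2$ in polar coordinates, we find that for all $e\in\R^2,$
\begin{equation}\label{eq:mean}
2\pi\,e\cdot\bigl(U(r')-U(r)\bigr)=\int_A\Bigl(\div u\ \Re\frac ex+\curl u\ \Im\frac ex\Bigr)dx.
\end{equation}
The Cauchy-Schwarz inequality and the definition of $\kappa$ then give
\begin{equation}\label{eq:cap}
\kappa\,|U(r')-U(r)|^2\leq\log(r'/r)\int_A\bigl(\nu(\div u)^2+\mu(\curl u)^2\bigr).
\end{equation}
Combined with the Poincar\'e inequality on circles and on discs, this implies
\begin{equation}\label{eq:hardy}
\Bigl\|\frac{u-U(r)}{|x|}\Bigr\|_{L^2(A)}\leq C\Bigl(1+\log\frac{r'}r\Bigr)\|\nabla u\|_{L^2(A)}\andf\|u\|_{L^2(B_r)}\leq Cr\sqrt N\|\nabla u\|_{L^2(B_r)}.
\end{equation}

\subsection{Two correctors}

We parametrize the scales by $r_\sigma:=a^{1-\sigma}$ with $0<\sigma<1,$ so that $\log(r_{\sigma'}/r_\sigma)=N(\sigma'-\sigma).$ By \eqref{eq:H}, we have $Ka\ll r_\sigma\ll\eps^2.$ The pressure moment that we have to control is
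$$Q(\sigma,\sigma'):=\sup_{|e|=1}\int_{r_\sigma<|x|<r_{\sigma'}}P\,\frac{(e\cdot x)_+}{|x|^2}\,dx.$$
It is monotone and subadditive with respect to the interval $(\sigma,\sigma').$ The integral of $P/|x|$ over the same annulus is at most $4Q(\sigma,\sigma').$

\begin{lem}\label{l:corr}
Let $0<\sigma<\sigma'<1$ and $s:=N(\sigma'-\sigma)-\sqrt N.$ There are Lipschitz fields $V[e]$ and $W[e],$ linear in $e\in\R^2,$ which vanish on $B_{r_\sigma}$ and are equal to $e$ outside $B_{r_{\sigma'}}.$ They are bounded by $C|e|,$ and their gradients are bounded by $C|e|s^{-1/2}$ in $L^2.$ Furthermore, $\div V[e]=0$ and
\begin{gather}
\Bigl|\cD(u,W[e])-\frac\kappa s\,e\cdot\bigl(U(r_{\sigma'})-U(r_\sigma)\bigr)\Bigr|\leq\frac{C|e|}s\,N^{1/4}\|\nabla u\|_{L^2(B_\eps)},\label{eq:W1}\\
\Bigl|\int P\,\div W[e]\Bigr|\leq\frac{|e|}s\Bigl(\frac\kappa{2\pi\nu}+\frac C{\sqrt N}\Bigr)Q(\sigma,\sigma').\label{eq:W2}
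\end{gather}
\end{lem}
\begin{proof}
Let $\vartheta(r)$ be the continuous function supported in $[r_\sigma,r_{\sigma'}]$ which is affine in $\log r$ on two end layers of logarithmic width $\sqrt N,$ and equal to $1$ between them. Set $\ell(r):=s^{-1}\int_0^r\vartheta(r')\,dr'/r',$ so that $\ell=1$ for $r\geq r_{\sigma'}.$ With $r=|x|$ and $\varsigma:=(\mu-\nu)/(\mu+\nu),$ we define
$$V[e]:=\nabla^\perp(\ell\;e\cdot x^\perp)\andf W[e]:=\ell\,e+\frac{\varsigma\vartheta}{2s}\,\bar e\,\frac x{\bar x}\cdotp$$
Both gradients are supported in the annulus and bounded by $C|e|/(sr).$ A direct computation gives
$$s\,\div W[e]=\Bigl((1+\varsigma)\vartheta+\frac\varsigma2r\vartheta'\Bigr)\Re\frac ex\andf s\,\curl W[e]=\Bigl((1-\varsigma)\vartheta-\frac\varsigma2r\vartheta'\Bigr)\Im\frac ex\cdotp$$
We have $\nu(1+\varsigma)=\mu(1-\varsigma)=\kappa/(2\pi)$ and $|r\vartheta'|\leq N^{-1/2}.$ This yields \eqref{eq:W2}. Inequality \eqref{eq:W1} follows from \eqref{eq:mean}, since the $L^2$ norm of $1/|x|$ on the end layers is at most $CN^{1/4}.$
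\end{proof}

\subsection{The effective flux near an obstacle}

We fix
$$0<\sigma_0<\frac14,\qquad\sigma_0\leq\sigma\leq1-\sigma_0,\qquad0<\eta\leq\frac{\alpha\sigma_0}{100}\andf\delta:=\eta^2.$$
To the band $\cC:=\{r_\sigma<|x|<r_{\sigma+\eta}\}$ we associate a pressure level and three radii:
$$\Lambda:=1/r_{\sigma-\delta},\qquad r^-:=r_{\sigma-2\delta},\qquad r^+:=r_{\sigma+\eta+5\delta},\qquad r^\sharp:=r_{\sigma+3\eta}.$$
They satisfy
\begin{equation}\label{eq:powers}
\Lambda r^-=a^\delta,\qquad\Lambda r_\sigma=a^{-\delta},\qquad\Lambda r^+\leq\Lambda r^\sharp=a^{-3\eta-\delta},\qquad\Lambda(r^+)^2/r^\sharp=a^{\eta-11\delta}.
\end{equation}
Any positive power of $a$ absorbs the powers of $N,$ hence also the sum over the obstacles. We further set $P_\Lambda:=\min(P,\Lambda)$ and
$$G_\sigma:=\|1_{\{r_{\sigma-\eta}<|x|<r_{\sigma+2\eta}\}}\nabla u\|.$$
If $\sigma$ runs over an arithmetic progression of step $\eta,$ then $\sum G_\sigma^2\leq C$ by \eqref{eq:bounds}.

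We say that $\beta(t,x)$ is \emph{admissible} if it is supported in $B_{2r^+}$ and if, for each obstacle,
$$0\leq\beta\leq P_\Lambda\andf\d_t\beta+\div(\beta u)=g\with\|g\|_{L^2L^2}\leq C\Lambda a^{-\eta}.$$
Its moment is
$$m(t):=\int\beta\,\frac{x}{\max(|x|,r^-)^2}\,dx.$$
As $\beta\geq0,$ we may bound $m\cdot m$ by replacing $m\cdot x$ with its positive part in the integral. The Cauchy-Schwarz inequality and \eqref{eq:powers} then give
\begin{equation}\label{eq:m}
|m|^2\leq\frac\pi2N\eta(1+8\eta)\|\beta\|_{L^2}^2\andf|m|\leq C\Lambda r^+\leq a^{-4\eta}.
\end{equation}

\begin{lem}\label{l:flux}
Let $\beta$ be admissible. Let $Z$ be one of the correctors $V$ or $W$ for an interval with right endpoint $\sigma-2\delta.$ Then
$$\Bigl\la\int(1-\chi_{r^-})\beta P\Bigr\ra=\nu\Bigl\la\int\beta\,\div u\Bigr\ra-\frac1{2\pi}\sum_i\cS(Z[m])+o(1).$$
Moreover, the left-hand side is at least $\|\beta\|^2-o(1).$
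\end{lem}
\begin{proof}
Let $v:=\nabla\Delta^{-1}\beta.$ By Newton's theorem, the mean value of $v$ on $B_{r^-}$ is $e:=-m/(2\pi).$ We take the test function
$$\phi:=\chi_{r^\sharp}v-\chi_{r^-}(v-e)+(Z[e]-e).$$
It is supported in $B_{2r^\sharp}$ and is equal to $Z[e]$ on $B_{r^-},$ so it vanishes near the obstacle.

We first estimate the inertia. We have $\|v\|_{L^\infty}+\|\nabla v\|_{L^2}\leq C\Lambda r^+$ and
$$\d_tv=\nabla\Delta^{-1}g-\nabla\Delta^{-1}\div(\beta u).$$
The Young inequality and \eqref{eq:hardy} show that
$$\|\d_tv\|_{L^2L^2(B_{2r^\sharp})}\leq Cr^\sharp\Lambda a^{-\eta}+C\Lambda r^+\sqrt N.$$
Also $r^-|e'|\leq C\|\d_tv\|_{L^2(B_{r^-})}.$ Hence $\|\phi\|_*\leq Ca^{-5\eta}.$ Since $(r^\sharp)^\alpha\leq a^{90\eta},$ Lemma \ref{l:inertia} gives $\cI(\phi)=O(a^\eta).$

Next, we have
$$\div\phi=(1-\chi_{r^-})\beta+\div Z[e]+\cR_1\andf\curl\phi=\curl Z[e]+\cR_2,$$
where $\cR_1$ and $\cR_2$ contain the derivatives of the two cut-offs. On the support of $\nabla\chi_{r^\sharp},$ we have $|v|\leq C\Lambda(r^+)^2/r^\sharp.$ On $B_{2r^-},$ the log-Lipschitz estimate for $v$ gives $|v-e|\leq CN\Lambda r^-.$ Therefore
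$$|\cR_1|+|\cR_2|\leq CNa^\delta\Bigl(\frac1{r^-}1_{B_{2r^-}}+\frac1{r^\sharp}1_{B_{2r^\sharp}}\Bigr)\cdotp$$
By Lemma \ref{l:rough} and \eqref{eq:bounds}, these terms contribute $O(Na^\delta)$ to $\cS(\phi).$ Finally $\|\beta\|_{L^2(B_{2r^-})}\leq Ca^\delta,$ so we may remove the factor $1-\chi_{r^-}$ in the viscous term. Summing $\cS(\phi)=\cI(\phi)$ over the obstacles yields the identity. The last assertion follows from the same bound and from $\beta\leq P.$
\end{proof}

The solenoidal corrector provides a first estimate of the pressure.

\begin{lem}\label{l:L2}
We have
$$\|1_{B_{r^+}}P_\Lambda\|^2+\Bigl\la\int_{2r^-<|x|<r^+}PP_\Lambda\Bigr\ra\leq C\Bigl(G_\sigma^2+\frac\eta\sigma\Bigr)+o(1).$$
In particular, the left-hand side is bounded by $C.$
\end{lem}
\begin{proof}
The function $\beta:=\chi_{r^+}P_\Lambda$ is admissible, as \eqref{eq:ren} and \eqref{eq:hardy} give $\|g\|_{L^2L^2}\leq C\Lambda\sqrt N.$ We apply Lemma \ref{l:flux} with $Z=V$ on the interval $(\sigma/2,\sigma-2\delta),$ for which $s\geq N\sigma/4.$ Since $V[m]$ is divergence free, \eqref{eq:m} implies
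$$\Bigl|\sum_i\cS(V[m])\Bigr|\leq Cs^{-1/2}\|m\|\,\|\nabla u\|\leq C\sqrt{\eta/\sigma}\,\|\beta\|.$$
Besides, $\la\int\beta\,\div u\ra\leq CG_\sigma\|\beta\|+o(1),$ because $B_{r^-}$ contributes $o(1).$ The last assertion of Lemma \ref{l:flux} allows us to absorb $\|\beta\|.$
\end{proof}

\subsection{The pressure does not build up}

\begin{prop}\label{p:pressure}
Let $c:=\dfrac{\mu}{2(\mu+\nu)},$ so that $c<\dfrac12.$ For all $\sigma_0\in(0,1/4),$
$$\limsup_{\eps\to0}\frac1N\bigl\la Q(\sigma_0,1-\sigma_0)\bigr\ra\leq C\sigma_0^{\frac12-c}.$$
\end{prop}

The pressure is square integrable only after truncation, so we measure $Q$ up to very small remainders. Let $f=f_{\eps,i}(t)$ be nonnegative. We denote by $[f]$ the infimum of the numbers $y$ for which $f\leq f'+f''$ with $f',f''\geq0$ and
$$\limsup_{\eps\to0}\|f'\|\leq y\andf\la f''\ra=O(a^\theta)\ \hbox{ for some }\theta>0.$$
This quantity is monotone and subadditive. We set
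$$Y(\sigma):=\bigl[N^{-1/2}Q(\sigma_0,\sigma)\bigr].$$
As there are at most $CN$ obstacles, the Cauchy-Schwarz inequality reduces the proposition to
\begin{equation}\label{eq:goal}
Y(1-\sigma_0)\leq C\sigma_0^{\frac12-c}.
\end{equation}

\subsubsection*{Step 1: A first bound on $Y$}
Whenever $0\leq\beta\leq P,$ we have
\begin{equation}\label{eq:split}
N^{-1/2}Q(\sigma,\sigma+\eta)\leq\sqrt{\frac{\pi\eta}2}\,\|\beta\|_{L^2}+\int_\cC\frac{P-\beta}{|x|}\cdotp
\end{equation}
Furthermore, Lemma \ref{l:L2} and \eqref{eq:powers} give
\begin{equation}\label{eq:high}
\Bigl\la\int_\cC\frac{P-P_\Lambda}{|x|}\Bigr\ra\leq\frac1{\Lambda r_\sigma}\Bigl\la\int_\cC PP_\Lambda\Bigr\ra=O(a^\delta).
\end{equation}
Let $\sigma_0<\sigma_2\leq1-\sigma_0.$ We divide $(\sigma_0,\sigma_2)$ into intervals of equal length $\eta,$ and use \eqref{eq:split} with $\beta=1_\cC P_\Lambda$ on each of them. By Lemma \ref{l:L2},
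\begin{equation}\label{eq:Y0}
Y(\sigma_2)\leq C\limsup_{\eps\to0}\sum_\sigma\Bigl(\sqrt\eta\,G_\sigma+\frac\eta{\sqrt\sigma}\Bigr)\leq C\sqrt{\sigma_2}.
\end{equation}

\subsubsection*{Step 2: A cut-off that follows the gas}
A fixed cut-off would create errors of the size of $u,$ which is much larger than that of $r\nabla u.$ As \eqref{eq:ode} suggests, we rather move with the flow. Set
$$\Lambda':=1/r_{\sigma+\eta+\delta}\andf\tau:=r_{\sigma+\eta+2\delta}.$$
By the pigeonhole principle, there is a radius $D\in[r_{\sigma+\eta+3\delta},r_{\sigma+\eta+4\delta}],$ the same for all obstacles, such that the annulus $A_D:=\{D/2<|x|<3D\}$ satisfies
\begin{equation}\label{eq:pigeon}
\|1_{A_D}\nabla u\|^2\leq C/(\delta N).
\end{equation}
The functions $\theta_j(t):=(1-|t/\tau-j|)_+$ with $j\in\Z$ form a partition of unity. We call $j$ \emph{good} if the support $J_j$ of $\theta_j$ lies in $(0,T)$ and $\int_{J_j}|U(t,D)|\,dt\leq D/2.$ We define
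$$\psi(t,x):=\sum_{j\ {\rm good}}\theta_j(t)\,\chi_D\bigl(x-X_j(t)\bigr)\with X_j(t):=\int_{(j-1)\tau}^tU(t',D)\,dt'.$$
Then $0\leq\psi\leq1,$ the support of $\psi$ is compact in $(0,T)\times B_{3D},$ and
\begin{equation}\label{eq:Dpsi}
|\dot\psi|\leq\frac C\tau1_{B_{3D}}+\frac CD|u-U(D)|\,1_{A_D},\quad\hbox{where }\dot\psi:=\d_t\psi+u\cdot\nabla\psi.
\end{equation}
We have $\psi=1$ on $\cC,$ except for times in the union $\Sigma$ of the intervals $J_j$ that are not good. By the Chebyshev inequality and \eqref{eq:cap},
\begin{equation}\label{eq:bad}
|\Sigma\cap(0,T)|\leq C\tau+\frac{C\tau}D\int_0^T|U(t,D)|\,dt\leq C\sqrt N\,a^\delta.
\end{equation}

Now we put
$$b(\rho):=(P_\Lambda-\Lambda')_+,\qquad H(\rho):=\rho\int_0^\rho\frac{b(z)}{z^2}\,dz\andf\beta:=\psi\,b(\rho).$$
By \eqref{eq:ren}, we have $\d_t\beta+\div(\beta u)=g$ with
\begin{equation}\label{eq:g}
g=b\,\dot\psi+\psi\,(b-\rho b')\,\div u\andf|b-\rho b'|\leq CP_\Lambda.
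\end{equation}
The Poincar\'e inequality on $A_D$ gives $\|g\|_{L^2L^2}\leq C\Lambda(1+D/\tau)\leq C\Lambda a^{-2\delta}.$ Hence $\beta$ is admissible.

On $\cC$ and outside $\Sigma,$ we have $P_\Lambda-\beta\leq\Lambda',$ and $\Lambda'r_{\sigma+\eta}=a^\delta.$ On $\Sigma,$ we use the Cauchy-Schwarz inequality, \eqref{eq:bad} and Lemma \ref{l:L2}. Together with \eqref{eq:high}, this gives
\begin{equation}\label{eq:rest}
\Bigl\la\int_\cC\frac{P-\beta}{|x|}\Bigr\ra=O(a^{\delta/3}).
\end{equation}

\subsubsection*{Step 3: Two consequences of the mass equation}
We claim that
\begin{equation}\label{eq:two}
\Bigl\la\int\beta\,\div u\Bigr\ra=o(1)\andf\bigl|\la m\cdot U(r^-)\ra\bigr|\leq C\eta N\bigl(G_\sigma+o(1)\bigr).
\end{equation}
The first relation says that the pressure does no net work. The second one says that it has almost no radial flux.

We have $b+H\leq CP\,1_{\{P>\Lambda'\}}$ and $H\leq C\rho\Lambda^{1-1/\gamma}.$ As $\gamma\geq2,$ it follows that
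\begin{equation}\label{eq:H2}
(b+H)^2\leq CPP_\Lambda.
\end{equation}
To handle the first term of \eqref{eq:Dpsi}, we use $b+H\leq CP$ and Lemma \ref{l:rough} in $B_{2r^-},$ and $b+H\leq CPP_\Lambda/\Lambda'$ and Lemma \ref{l:L2} outside. For the second term, we use \eqref{eq:H2}, Lemma \ref{l:L2}, the Poincar\'e inequality and \eqref{eq:pigeon}. We get
\begin{equation}\label{eq:cut}
\Bigl\la\int(b+H)|\dot\psi|\Bigr\ra\leq C\Bigl(\frac{Nr^-}\tau+\frac1{\tau\Lambda'}+\frac1{\sqrt{\delta N}}\Bigr)=o(1).
\end{equation}
Since $\rho H'-H=b,$ testing \eqref{eq:ren} for $H$ against $\psi$ gives $\la\int\beta\,\div u\ra=\la\int H\dot\psi\ra.$ This proves the first relation.

For the second one, let $L$ be the radial function such that $L(0)=0$ and $\nabla L=x/\max(|x|,r^-)^2.$ We have $0\leq L\leq2\eta N$ on $B_{2r^+}.$ Testing the equation of $\beta$ against $L$ gives
$$\la m\cdot U(r^-)\ra=-\Bigl\la\int gL\Bigr\ra-\Bigl\la\int\beta\,\bigl(u-U(r^-)\bigr)\cdot\nabla L\Bigr\ra.$$
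By \eqref{eq:g}, \eqref{eq:cut} and Lemma \ref{l:L2}, we have $\la\int|g|\ra\leq CG_\sigma+o(1).$ By \eqref{eq:hardy} and Lemma \ref{l:L2}, the last term is bounded by $C\eta NG_\sigma+o(1).$ In both estimates the disc $B_{r^-}$ contributes $o(1),$ owing to $\Lambda r^-=a^\delta$ and to the Poincar\'e inequality. This proves \eqref{eq:two}.

\subsubsection*{Step 4: A differential inequality for $Y$}
Let $2\sigma_0\leq\sigma_1<\sigma_2\leq1-\sigma_0$ and $y>Y(\sigma_2).$ We may write $Q(\sigma_0,\sigma_2)\leq\sqrt N(f'+f'')$ with $\limsup\|f'\|\leq y$ and $\la f''\ra=O(a^\theta).$ We divide $(\sigma_1,\sigma_2)$ into intervals $(\sigma,\sigma+\eta)$ of equal length $\eta<\theta/5.$

On each of them, we apply Lemma \ref{l:flux} to the function $\beta$ of Step 2, with $Z=W$ on the interval $(\sigma_0,\sigma-2\delta).$ By \eqref{eq:cap}, we have $\|U(r_{\sigma_0})\|\leq C\sqrt{\sigma_0N}.$ The second bound in \eqref{eq:m} and the choice of $\eta$ ensure that $\la|m|f''\ra=O(a^\eta).$ Therefore \eqref{eq:W1} and \eqref{eq:W2} give
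$$\|\beta\|^2\leq\nu\Bigl\la\int\beta\,\div u\Bigr\ra-\frac\kappa{2\pi s}\la m\cdot U(r^-)\ra+\frac{\sqrt N\|m\|}s\Bigl(\frac{\kappa\,y}{4\pi^2\nu}+C\sqrt{\sigma_0}+o(1)\Bigr)+o(1),$$
where $s/N\to\sigma-\sigma_0-2\delta.$ Inserting \eqref{eq:two} and the first bound in \eqref{eq:m}, and solving the quadratic inequality, we obtain
$$\|\beta\|\leq\frac{\sqrt{\frac\pi2\eta(1+8\eta)}}{\sigma_1-\sigma_0-2\delta}\Bigl(\frac{\kappa\,y}{4\pi^2\nu}+C\sqrt{\sigma_0}\Bigr)+C\sqrt{\frac{\eta\,G_\sigma}{\sigma_0}}+o(1).$$
We combine this with \eqref{eq:split} and \eqref{eq:rest}, and sum over the intervals. Observe that $\frac\pi2\cdot\frac\kappa{4\pi^2\nu}=c,$ and that $\sum G_\sigma^{1/2}\leq C\eta^{-3/4}$ by the H\"older inequality. Hence
$$Y(\sigma_2)\leq Y(\sigma_1)+\sqrt{1+8\eta}\,\frac{\sigma_2-\sigma_1}{\sigma_1-\sigma_0-2\delta}\bigl(cy+C\sqrt{\sigma_0}\bigr)+C\sigma_0^{-1/2}\eta^{1/4}.$$
Letting $\eta\to0,$ then $y\to Y(\sigma_2),$ we arrive at
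$$0\leq Y(\sigma_2)-Y(\sigma_1)\leq\frac{\sigma_2-\sigma_1}{\sigma_1-\sigma_0}\bigl(cY(\sigma_2)+C\sqrt{\sigma_0}\bigr).$$
As $Y$ is bounded by \eqref{eq:Y0}, it is Lipschitz on $[2\sigma_0,1-\sigma_0],$ and
$$\sigma\longmapsto(\sigma-\sigma_0)^{-c}\bigl(cY(\sigma)+C\sqrt{\sigma_0}\bigr)$$
is nonincreasing there. Since $Y(2\sigma_0)\leq C\sqrt{\sigma_0}$ by \eqref{eq:Y0}, we get \eqref{eq:goal}. The proof of Proposition \ref{p:pressure} is complete.\qed

\subsection{The friction term}

Let $R:=e^{-\sqrt N}$ and $\zeta_\eps:=1-\sum_i\chi_R(\cdot-x_i).$ We have $r_\sigma\ll R\ll\eps^2$ for every $\sigma<1,$ and $NR^\alpha\to0.$

\begin{prop}\label{p:friction}
There is a sequence $\omega_\eps\to0$ such that
$$\Bigl|\int_0^T\!\Bigl(\cD(u,\varphi)-\int\zeta_\eps P\,\div\varphi+\kappa\int n_\eps u\cdot\varphi\Bigr)dt-\cI(\varphi)\Bigr|\leq\omega_\eps\|\varphi\|_X$$
for all fields $\varphi$ with compact support in $[0,T]\times\Omega$ and bounded divergence, where
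$$\|\varphi\|_X:=\|\nabla\varphi\|_{L^\infty L^q}+\|\d_t\varphi\|_{L^2L^2}.$$
\end{prop}
\begin{proof}
Assume that $\|\varphi\|_X\leq1.$ By Morrey's inequality, $\varphi$ is bounded and H\"older continuous in $x$ with exponent $2\alpha.$ Let $e=e_i(t)$ be its mean value on $B_R.$ Fix $\sigma_0$ and let $W$ correspond to the interval $(\sigma_0,1-\sigma_0).$ We test the momentum equation with
$$\varphi-\sum_i\chi_R(\varphi-e)+\sum_i(W[e]-e).$$
Each local term has norm $\|\cdot\|_*$ at most $C.$ By Lemma \ref{l:inertia}, their total contribution to $\cI$ is $O(NR^\alpha).$ We also have $\|\nabla(\chi_R(\varphi-e))\|_{L^2}\leq CR^{2\alpha}$ and
$$\div\bigl(\chi_R(\varphi-e)\bigr)=\chi_R\,\div\varphi+O(R^{2\alpha-1})1_{B_{2R}}.$$
In view of Lemma \ref{l:rough}, we obtain
$$\int_0^T\!\Bigl(\cD(u,\varphi)-\int\zeta_\eps P\,\div\varphi\Bigr)dt+\sum_i\cS(W[e])=\cI(\varphi)+O(NR^\alpha).$$
Let $\bar u$ be the mean value of $u$ on $B_\eps.$ By \eqref{eq:cap} and the Poincar\'e inequality,
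$$\|U(r_{\sigma_0})\|+\|U(r_{1-\sigma_0})-\bar u\|\leq C\sqrt{\sigma_0N}\andf\|\bar u\|\leq C\sqrt N.$$
Moreover $\|e\|\leq C\sqrt N$ and $s/N\to1-2\sigma_0.$ Hence Lemma \ref{l:corr} and Proposition \ref{p:pressure} give
$$\Bigl|\sum_i\cS(W[e])-\frac\kappa N\la e\cdot\bar u\ra\Bigr|\leq C\sigma_0^{\frac12-c}+o(1).$$
Finally, $N^{-1}\la e\cdot\bar u\ra=\int_0^T\!\int n_\eps u\cdot\varphi+O(\eps^{2\alpha}).$ All these errors are uniform in $\varphi,$ and $\sigma_0$ is arbitrarily small.
\end{proof}

\subsection{Passing to the limit}\label{ss:limit}

We restore the index $\eps,$ extract subsequences freely, and denote weak limits by a bar.

\subsubsection*{Convergence of the momentum}
By \eqref{eq:bounds} and the mass equation, $\rho_\eps\to\rho$ in $\cC_w([0,T];L^\gamma)$ and $u_\eps\rightharpoonup u$ in $L^2H^1_0.$ Since $L^p(\Omega)$ is compactly embedded in $H^{-1}(\Omega)$ for $p>1,$ we have $\rho_\eps u_\eps\rightharpoonup\rho u$ and $n_\eps u_\eps\rightharpoonup nu.$ In particular the limit satisfies the mass equation.

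Let $\varphi_0\in\cC_c^\infty(\Omega)$ and $M_\eps(t):=\int\rho_\eps u_\eps\cdot\varphi_0.$ Proposition \ref{p:friction} gives
$$\Bigl|\int_0^TM_\eps\,\theta'\Bigr|\leq C\|\theta\|_{L^2}+C\omega_\eps\|\theta'\|_{L^2}\quad\hbox{for all }\theta\in H^1_0(0,T).$$
Take for $\theta'$ the tail of the cosine series of $M_\eps$ beyond the rank $k.$ We see that this tail is $O(k^{-1}+\omega_\eps)$ in $L^2,$ so that $(M_\eps)$ is precompact in $L^2(0,T).$ Consequently,
\begin{equation}\label{eq:mom}
\rho_\eps u_\eps(t)\rightharpoonup\rho u(t)\ \hbox{ in }L^{\frac{2\gamma}{\gamma+1}}\ \hbox{ for almost all }t,\andf\rho_\eps u_\eps\to\rho u\ \hbox{ in }L^2H^{-1}.
\end{equation}
It follows that $\rho_\eps u_\eps\otimes u_\eps\rightharpoonup\rho u\otimes u.$

\subsubsection*{Weak compactness of the pressure}
Let $T_k(\rho):=\min(\rho,k),$ let $\theta\in\cC_c^\infty((0,T)\times\Omega)$ be nonnegative, and set $\varphi_\eps:=\theta\,\nabla\Delta^{-1}T_k(\rho_\eps).$ By \eqref{eq:ren},
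$$\d_t\nabla\Delta^{-1}T_k=\nabla\Delta^{-1}\bigl((T_k-\rho_\eps T_k')\div u_\eps\bigr)-\nabla\Delta^{-1}\div(T_ku_\eps).$$
Now $\rho_\eps\div u_\eps$ is bounded in $L^2L^{2\gamma/(\gamma+2)}$ with $2\gamma/(\gamma+2)>1,$ and $\rho_\eps u_\eps$ is bounded in $L^2L^2.$ So $\|\varphi_\eps\|_X$ is bounded independently of $k$ and $\eps.$ Proposition \ref{p:friction} then bounds $\int\!\!\int\theta\zeta_\eps P_\eps T_k(\rho_\eps).$ Letting $k\to\infty,$ we find that $\zeta_\eps\rho_\eps^{\gamma+1}$ is bounded in $L^1_{loc}.$

By Lemma \ref{l:rough}, $(1-\zeta_\eps)P_\eps\to0$ in $L^1.$ Hence $P_\eps\rightharpoonup\overline P$ weakly in $L^1_{loc}.$ We can now pass to the limit in Proposition \ref{p:friction}. We obtain \eqref{eq:B} and its initial conditions, with $\overline P$ in place of $\rho^\gamma.$

\subsubsection*{Strong convergence of the density}
For fixed $k,$ Equation \eqref{eq:ren} shows that $T_k(\rho_\eps)\to\overline{T_k}$ in $\cC_w([0,T];L^p)$ for all $p\in(1,\infty).$ Thus $\varphi_\eps$ converges uniformly to $\varphi:=\theta\,\nabla\Delta^{-1}\overline{T_k}.$ We compare Proposition \ref{p:friction} for $\varphi_\eps$ with the limit equation tested against $\varphi.$

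The friction terms match in the limit, as do all the terms where $\varphi_\eps$ carries no derivative or where the derivative falls on $\theta.$ So does the term containing $(T_k-\rho_\eps T'_k)\div u_\eps,$ by \eqref{eq:mom}. With $R_{jl}:=\d_j\d_l\Delta^{-1},$ the remaining inertial term is
$$\int_0^T\!\!\int\theta\,u_\eps^j\Bigl(\rho_\eps u_\eps^l\,R_{jl}T_k(\rho_\eps)-T_k(\rho_\eps)\,R_{jl}(\rho_\eps u_\eps^l)\Bigr)\cdotp$$
We use the following lemma \cite[Chap. 6]{F}. If $f_\eps\rightharpoonup f$ in $L^{p_1}$ and $g_\eps\rightharpoonup g$ in $L^{p_2}$ with $1<p_1,p_2<\infty$ and $1/p_1+1/p_2=1/p<1,$ then $f_\eps R_{jl}g_\eps-g_\eps R_{jl}f_\eps\rightharpoonup fR_{jl}g-gR_{jl}f$ in $L^p.$ By \eqref{eq:mom}, the above bracket therefore converges strongly in $L^2H^{-1},$ and this term matches too. We are left with
$$\nu\bigl(\overline{T_k\,\div u}-\overline{T_k}\,\div u\bigr)=\overline{PT_k}-\overline P\;\overline{T_k}.$$
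The right-hand side is nonnegative, since $P$ and $T_k$ are nondecreasing functions of the density. As $\gamma>2,$ we have $T_k(\rho_\eps)-\rho_\eps\to0$ in $L^2L^2$ when $k\to\infty,$ uniformly in $\eps.$ Hence $\overline{\rho\,\div u}\geq\rho\,\div u.$

Both $\rho_\eps$ and $\rho$ are renormalized solutions of the mass equation, and the initial densities converge strongly. So for all $t,$
$$\lim_{\eps\to0}\int\rho_\eps\log\rho_\eps(t)-\int\rho\log\rho(t)=-\int_0^t\!\!\int\bigl(\overline{\rho\,\div u}-\rho\,\div u\bigr)\leq0.$$
By strict convexity, $\rho_\eps(t)\to\rho(t)$ in $L^1.$ This gives the convergence stated in the theorem, and $\overline P=\rho^\gamma.$

\subsubsection*{The energy inequality}
Only the dissipation needs a comment. Outside the discs $B(x_i,R),$ whose total area tends to $0,$ weak lower semicontinuity yields $\int_0^t\cD(u,u).$ Inside $B_R,$ Inequality \eqref{eq:cap} with $r=a$ bounds the dissipation from below by $\kappa|U(R)|^2/N.$ Since $\|U(R)-\bar u\|\leq CN^{1/4},$ the Poincar\'e inequality gives
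$$\frac1N\sum_i\int_0^t|U(R)|^2=\int_0^t\!\!\int n_\eps|u_\eps|^2+o(1)\geq\int_0^t\!\!\int n_\eps\bigl(2u_\eps\cdot u-|u|^2\bigr)+o(1).$$
The right-hand side tends to $\int_0^t\!\int n|u|^2.$ This completes the proof of Theorem \ref{thm:main}.\qed

\section{The case of stationary flows}\label{s:steady}

For time independent solutions the pressure is square integrable, and this allows us to reach all the exponents $\gamma>1.$ The existence of the solutions considered below is discussed in \cite[Chap. 6]{PLL}.

\begin{thm}\label{thm:steady}
Let $\gamma>1,$ $M>0$ and $h\in L^\infty(\Omega),$ and assume \eqref{eq:H}. Let $(\rho_\eps,u_\eps)\in L^{2\gamma}\times H^1_0(\Omega_\eps)$ be stationary weak solutions of $(CNS)$ such that $\int\rho_\eps=M$ and $\cD(u_\eps,u_\eps)\leq\int\rho_\eps h\cdot u_\eps.$ Then, up to a subsequence, $\rho_\eps\to\rho$ in $L^p(\Omega)$ for all $p<2\gamma,$ and $u_\eps\rightharpoonup u$ in $H^1_0(\Omega).$ The limit is a stationary weak solution of \eqref{eq:B}.
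\end{thm}

\subsection{Uniform bounds}
We first check, following \cite{Al}, that every $f\in L^2(\Omega_\eps)$ with zero mean is the divergence of a field of $H^1_0(\Omega_\eps)$ with norm at most $C\|f\|_{L^2}.$ Take such a field $\varphi$ in $H^1_0(\Omega),$ and let $e$ be its mean value on $B_{2Ka}.$ By \eqref{eq:cap} and the Poincar\'e inequality,
$$|e|^2\leq CN\|\nabla\varphi\|_{L^2(B_\eps)}^2+C\eps^{-2}\|\varphi\|_{L^2(B_\eps)}^2.$$
Let $V$ correspond to the interval $(1/4,1/2).$ The field
$$\varphi+\sum_i\bigl(V[e]-e-\chi_{Ka}(\varphi-e)\bigr)$$
vanishes on the obstacles. By \eqref{eq:H} and Lemma \ref{l:corr}, its norm is at most $C\|f\|_{L^2}.$ Its divergence differs from $f$ by functions with zero mean supported in the sets $B_{2Ka}\setminus\cO_i.$ These sets are dilates of uniformly Lipschitz domains, so the difference can be removed by Bogovski\u\i's operator with a uniform constant.

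We choose for $f$ the pressure minus its mean value on $\Omega_\eps,$ and use the corresponding field as a test function. This gives
$$\|\rho_\eps\|_{L^{2\gamma}}^\gamma\leq C\|\rho_\eps\|_{L^\gamma}^\gamma+C\bigl(1+\|\rho_\eps\|_{L^{2\gamma}}\bigr)\bigl(1+\|\nabla u_\eps\|_{L^2}^2\bigr).$$
The energy inequality bounds $\|\nabla u_\eps\|_{L^2}$ by $C_p\|\rho_\eps\|_{L^p}$ for any $p>1.$ We take $p$ close to $1$ and interpolate the norms of $\rho_\eps$ in $L^p$ and $L^\gamma$ between $L^1$ and $L^{2\gamma}.$ Then the right-hand side only contains powers of $\|\rho_\eps\|_{L^{2\gamma}}$ less than $\gamma.$ Hence $\rho_\eps$ is bounded in $L^{2\gamma}$ and $u_\eps$ in $H^1_0.$

\subsection{Passing to the limit}
We regard $(\rho_\eps,u_\eps)$ as a solution on the time interval $(0,1).$ It satisfies \eqref{eq:bounds} with $q=2\gamma>2.$ Up to Proposition \ref{p:friction}, the only other use of the condition $\gamma>2$ was \eqref{eq:H2}, which served to bound $b+H$ in $L^2$ in the proof of \eqref{eq:cut}. That bound now follows from $b+H\leq CP.$ So Proposition \ref{p:friction} holds. By density, it applies to all time independent fields of $W^{1,2\gamma}$ with compact support in $\Omega.$

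Along a subsequence, $\rho_\eps\rightharpoonup\rho$ in $L^{2\gamma},$ and $u_\eps\to u$ weakly in $H^1_0$ and strongly in every $L^p$ with $p<\infty.$ It only remains to identify the limit of the pressure. Let $\theta\in\cC_c^\infty(\Omega)$ and $\varphi_\eps:=\theta\,\nabla\Delta^{-1}(\rho_\eps-\rho).$ This field is bounded in $W^{1,2\gamma}$ and tends to $0$ uniformly. Since $\div(\rho_\eps u_\eps)=0,$
$$\int\rho_\eps u_\eps\otimes u_\eps:\nabla\varphi_\eps=-\int\rho_\eps(u_\eps\cdot\nabla u_\eps)\cdot\varphi_\eps\longrightarrow0.$$
Proposition \ref{p:friction} therefore gives
$$\int\theta\,\bigl(\nu\,\div u_\eps-\zeta_\eps P_\eps\bigr)(\rho_\eps-\rho)\longrightarrow0.$$
The products involved are bounded in some $L^p$ with $p>1,$ so we may replace $\theta$ and $\zeta_\eps$ by $1.$ Renormalizing the mass equations with $\rho\log\rho$ shows that $\int\rho_\eps\div u_\eps=\int\rho\,\div u=0.$ Hence
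$$\int|\rho_\eps-\rho|^{\gamma+1}\leq\int(\rho_\eps^\gamma-\rho^\gamma)(\rho_\eps-\rho)\longrightarrow0,$$
and Theorem \ref{thm:steady} follows.\qed

\begin{thebibliography}{99}
\bibitem{Al} G. Allaire: Homogenization of the Navier-Stokes equations in open sets perforated with tiny holes, I and II, \emph{Arch. Ration. Mech. Anal.} {\bf 113} (1990).
\bibitem{BO} P. Bella and F. Oschmann: Homogenization and low Mach number limit of compressible Navier-Stokes equations in critically perforated domains, \emph{J. Math. Fluid Mech.} {\bf 24} (2022).
\bibitem{CM} D. Cioranescu and F. Murat: Un terme \'etrange venu d'ailleurs, in \emph{Nonlinear partial differential equations and their applications}, Coll\`ege de France Seminar, Pitman, 1982.
\bibitem{D} R. Danchin: High viscosity limit for the multi-dimensional compressible Navier-Stokes equations, arXiv:2603.15209 (2026).
\bibitem{DFL} L. Diening, E. Feireisl and Y. Lu: The inverse of the divergence operator on perforated domains with applications to homogenization problems for the compressible Navier-Stokes system, \emph{ESAIM Control Optim. Calc. Var.} {\bf 23} (2017).
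\bibitem{DL} R.J. DiPerna and P.-L. Lions: Ordinary differential equations, transport theory and Sobolev spaces, \emph{Invent. Math.} {\bf 98} (1989).
\bibitem{F} E. Feireisl: \emph{Dynamics of viscous compressible fluids}, Oxford University Press, 2004.
\bibitem{FL} E. Feireisl and Y. Lu: Homogenization of stationary Navier-Stokes equations in domains with tiny holes, \emph{J. Math. Fluid Mech.} {\bf 17} (2015).
\bibitem{Ho} D. Hoff: Global solutions of the Navier-Stokes equations for multidimensional compressible flow with discontinuous initial data, \emph{J. Differential Equations} {\bf 120} (1995).
\bibitem{PLL} P.-L. Lions: \emph{Mathematical topics in fluid mechanics, Vol. 2: Compressible models}, Oxford University Press, 1998.
\bibitem{LS} Y. Lu and S. Schwarzacher: Homogenization of the compressible Navier-Stokes equations in domains with very tiny holes, \emph{J. Differential Equations} {\bf 265} (2018).
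\bibitem{Ma} N. Masmoudi: Homogenization of the compressible Navier-Stokes equations in a porous medium, \emph{ESAIM Control Optim. Calc. Var.} {\bf 8} (2002).
\bibitem{NO} \v S. Ne\v casov\'a and F. Oschmann: Homogenization of the two-dimensional evolutionary compressible Navier-Stokes equations, \emph{Calc. Var. Partial Differential Equations} {\bf 62} (2023).
\bibitem{NP} \v S. Ne\v casov\'a and J. Pan: Homogenization problems for the compressible Navier-Stokes system in 2D perforated domains, \emph{Math. Methods Appl. Sci.} {\bf 45} (2022).
\bibitem{Se} D. Serre: Variations de grande amplitude pour la densit\'e d'un fluide visqueux compressible, \emph{Phys. D} {\bf 48} (1991).
\bibitem{Yu} C. Yu: Inertial limit of global weak solutions for compressible Navier-Stokes, arXiv:2603.11432 (2026).
\end{thebibliography}

\end{document}
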